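# Likelihood Inference for Context Trees and Markov Chains Without Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chi-square approximation behind Markov order tests and context tree pruning is classically proved for one fixed ergodic source. Without mixing conditions, the available substitutes are deviation bounds that deteriorate with the sample size. We prove that the Gaussian approximation itself requires no mixing, recurrence or stabilization of the counts. For every time-homogeneous Markov chain, a martingale additive functional with bounded increments, normalized by its own variance process, is Gaussian up to an error of order $R/\sqrt L$. Here $R$ is the expected number of distinct states visited and $L$ is a floor on the information in the sample. This order is optimal. A multivariate version gives a Wilks theorem for context trees that is uniform over all transition probabilities, initial conditions and sample sizes: large cell counts are enough. The same argument removes the dependence on the sample size from the self-normalized inequality of Garivier and Leonardi, and replaces it by a dependence on the number of states.

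**Keywords:** algorithm Context; variable length Markov chains; Wilks theorem; self-normalized martingales; uniform inference; adaptive sampling

## 1. Introduction

In a context tree model, introduced by Rissanen [20], the law of the next symbol depends on a suffix of the past whose length may vary. Estimating the tree amounts to deciding, node by node, whether one more past symbol matters. Rissanen's algorithm Context and penalized maximum likelihood both decide by means of likelihood ratios. In practice the cutoff is often a chi-square quantile [4, 18].

This calibration goes back to Anderson and Goodman [2] and Billingsley [3]. Their theory concerns a fixed ergodic chain, for which the number of visits to a context is asymptotically deterministic. It gives no guarantee uniformly over the model. If a source changes regime only a few times during the sample, the counts remain random at first order. They also depend on the very symbols whose frequencies are being estimated.

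Such dependence can destroy normality, as it does under optional stopping and in autoregressions with a unit root [8]. Martingale central limit theorems exclude it by asking the normalized conditional variance to converge in probability [10]. In adaptive experiments this is the stability condition of Lai and Wei [15]. Recent work verifies that condition for particular algorithms [24] or relaxes it to the direction of interest [22]. For controlled Markov chains, normality is obtained under conditions on the logging policy [23]. Mixed normal limits are known for a fixed null recurrent chain under regular variation assumptions [12, 13].

Garivier and Leonardi [9] took another route. They proved a self-normalized deviation inequality that holds for every process, and used it to control over-estimation with no mixing hypothesis. The price is a factor $\log n$, which pushes the critical value of each test up to order $\log\log n$. Other finite-sample analyses likewise pay a logarithm of the sample size [21] or involve a spectral gap [14]. It is natural to ask whether this price is real for the models one actually fits.

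We show that it is not. What matters is the number of distinct states that the process visits, and the speed at which it forgets its past plays no role. Our main theorem states that a self-normalized martingale driven by a homogeneous Markov chain is nearly Gaussian once its conditional variance is much larger than the square of this number. The chain may be transient, reducible or arbitrarily slow. The bound is non-asymptotic, and in dimension one it is optimal up to a constant.

In particular, chains on a fixed finite state space have no analogue of the unit root phenomenon. For context trees we deduce that the likelihood ratio follows its chi-square law whenever the cell counts are large, uniformly over the whole parameter space. Thus the usual rule of checking the counts before trusting the test, associated with Cochran [6], is valid with no further assumption. To our knowledge, no such uniform statement was known even for ordinary Markov chains. We also obtain a form of the Garivier–Leonardi inequality that does not involve $n$. For $K$ states, its critical value is of order $\log\log K$.

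The guiding idea comes from Hellman and Cover [11], who showed that a machine with few states cannot detect a small bias in a coin. O'Cinneide's perturbation bound [19] expresses a similar insensitivity of stationary laws. We need a finite-horizon statement about all the occupation counts at once. We obtain it by deleting one excursion from the path, a leave-one-out device in the spirit of Stein's method, and we combine it with Lindeberg's replacement argument [16].

Section 2 gives the definitions and the results, and Section 3 contains the proofs. Section 4 discusses scope and limitations. The deletion lemma, which is the key step, is proved in Appendix A. Appendix B locates the occupation counts of a finite chain on a logarithmic scale.

## 2. Notations and results

We write $|x|$ for the Euclidean norm of a vector, $\|H\|$ for the operator norm of a matrix, and $\preceq$ for the order of symmetric matrices. The smallest eigenvalue is $\lambda_{\min}$. The Kullback–Leibler divergence is $D(\cdot\,;\cdot)$, and $d(p;q)$ is its value for two Bernoulli laws. The letters $c$ and $C$ denote positive constants that may change from line to line.

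### 2.1. Markov schemes

Let $\mathcal S$ be a countable set and $\mathcal Y$ a measurable space. A *scheme* consists of states $(Z_t)_{t\ge0}$ in $\mathcal S$ and observations $(Y_t)_{t\ge1}$ in $\mathcal Y$ with the following property. Given
$$\mathcal F_t=\sigma(Z_0,Y_1,Z_1,\dots,Y_t,Z_t),$$
the pair $(Y_{t+1},Z_{t+1})$ has law $Q(Z_t,\cdot)$, for a kernel $Q$ that does not depend on $t$. Nothing else is assumed about $Q$ or about the law of $Z_0$. Examples are Markov chains, context tree sources, and Markov decision processes run by a finite-state controller.

Let $\xi:\mathcal S\times\mathcal Y\to\mathbb R^r$ satisfy $|\xi|\le1$, and assume that $\xi(s,\cdot)$ is centered under $Q(s,\cdot)$ for every $s$. Denote its covariance matrix by $\Sigma(s)$. The state $s$ is *active* if $\Sigma(s)\neq0$; otherwise we take $\xi(s,\cdot)\equiv0$. Define the martingale and its information
$$M_t=\sum_{i<t}\xi(Z_i,Y_{i+1}),\qquad I_t=\sum_{i<t}\Sigma(Z_i).$$
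The *range* $R_n$ is the expected number of distinct active states among $Z_0,\dots,Z_{n-1}$.

The statistic of interest is $I_n^{-1/2}M_n$. It cannot be Gaussian on samples that carry little information, so we pad it. Fix $L\ge1$, let $G$ be a standard Gaussian vector independent of the scheme, and set
$$V_n=I_n+L\,\mathrm{Id},\qquad W=V_n^{-1/2}\big(M_n+\sqrt L\,G\big),\qquad \ell=\ell(V_n),$$
where $\ell(V)=(\log V_{11},\dots,\log V_{rr})$. The padding is negligible when $\lambda_{\min}(I_n)\gg L$, because
$$I_n^{-1/2}M_n=(\mathrm{Id}+LI_n^{-1})^{1/2}\,W-\sqrt L\,I_n^{-1/2}G. \tag{2.1}$$

Let $\mathcal D$ be the class of $C^3$ functions $F(x,\ell)$ on $\mathbb R^r\times\mathbb R^r$ such that all entries of
$$\nabla_xF,\qquad(1+|x|)\nabla_x^2F,\qquad\nabla_x^3F,\qquad\nabla_\ell\nabla_xF$$
are bounded by $1$ in absolute value.

### 2.2. Context trees and likelihood ratios

Let $A$ be a finite alphabet. Let $T_0$ be a finite set of words such that every left-infinite sequence has exactly one suffix in $T_0$. A *source with tree $T_0$* is a process $(X_t)$ with an arbitrary past $X_{-\infty}^0$ such that, for $t\ge0$,
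$$\mathbb P(X_{t+1}=a\mid X_{-\infty}^t)=p(a|w),$$
where $w$ is the suffix of $X_{-\infty}^t$ that belongs to $T_0$. If a word $u$ has the suffix $w\in T_0$, we put $p(\cdot|u)=p(\cdot|w)$. The counts and empirical probabilities are
$$N_n(u,a)=\sum_{t=1}^n\mathbf 1\{X_{t-|u|}^{t-1}=u,\ X_t=a\},\qquad N_n(u)=\sum_aN_n(u,a),\qquad \hat p(a|u)=\frac{N_n(u,a)}{N_n(u)}.$$

A *table* is a finite set $U$ of words, none a suffix of another, partitioned into classes $U_1,\dots,U_q$. It is *null* for the source if every $u\in U$ has a suffix in $T_0$ and $p(\cdot|u)$ takes a single value $p_j$ on each class $U_j$. Let $\hat p_j$ be the pooled empirical law of class $j$. The likelihood ratio statistic and its number of degrees of freedom are
$$\mathcal L_n=2\sum_{j=1}^q\sum_{u\in U_j}N_n(u)\,D\big(\hat p(\cdot|u);\hat p_j\big),\qquad k=(|U|-q)(|A|-1).$$
We assume $k\ge1$ and write $\bar F_k(x)=\mathbb P(\chi^2_k>x)$.

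This covers the test of one tree against a larger one, and hence tests of Markov order. For the single class $U=\{bw:b\in A\}$ we have $\mathcal L_n=2\Delta_n(w)$, where $\Delta_n(w)$ is the pruning statistic of the algorithm Context.

### 2.3. Results

Our main result says that $W$ is nearly standard Gaussian and nearly independent of the order of magnitude of the information.

**Theorem 2.2.** *For every scheme, every $n\ge1$, every $L\ge1$ and every $F\in\mathcal D$,*
$$\big|\mathbb EF(W,\ell)-\mathbb EF(G,\ell)\big|\ \le\ C\,\frac{(1+R_n)\,\Lambda}{\sqrt L},$$
*where $C$ depends only on $r$, and where one may take*

*(a) $\Lambda=1$ if $r=1$;*

*(b) $\Lambda=\log(e+n/L)$ in all cases;*

*(c) $\Lambda=K\log(eKL)$ if $|\mathcal S|\le K$ and $|F|\le1$.*

**Corollary 2.3.** *Let the scheme, the function $\xi$ and the horizon $n$ vary along a sequence, with $r$ fixed. Assume that one of the following ratios tends to infinity in probability:*
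$$\frac{I_n}{(1+R_n)^2}\ \ (\text{if } r=1),\qquad \frac{\lambda_{\min}(I_n)}{(1+R_n)^2\log^2(en)},\qquad \frac{\lambda_{\min}(I_n)}{|\mathcal S|^4\log^2(e|\mathcal S|)}.$$
*Then $I_n^{-1/2}M_n$ converges in law to $N(0,\mathrm{Id})$. In particular, if the number of states is bounded, it is enough that $\lambda_{\min}(I_n)\to\infty$ in probability.*

The dependence on the range cannot be improved.

**Proposition 2.4.** *There is an absolute constant $c>0$ with the following property. For every integer $b\ge1$ and every $L\ge b^2$, there is a scheme with $2b$ states and $r=1$ such that, for $F(x,\ell)=x$ and all large $n$,*
$$\big|\mathbb EF(W,\ell)-\mathbb EF(G,\ell)\big|\ge c\,b/\sqrt L .$$

**Remark 2.5.** The first condition of Corollary 2.3 is also sharp. Stop a simple random walk when it reaches $\pm b$, and take $n=b^3$. Then $R_n\asymp b$, and $I_n/b^2$ converges in law to the exit time $\tau>0$ of Brownian motion from $[-1,1]$. The limit of $M_n/\sqrt{I_n}$ is $\pm\tau^{-1/2}$, which is not Gaussian.

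We now turn to context trees. Define the observable event
$$E_L=\{N_n(u,a)\ge L\text{ for all }u\in U,\ a\in A\}.$$

**Theorem 2.6.** *Consider any source with tree $T_0$ and any table $U$ that is null for it. Let $K=1+\sum_{w\in T_0\cup U}|w|$. For all $n\ge1$, $L\ge1$ and $x\ge0$,*
$$\mathbb P(E_{2L})\,\bar F_k(x)-\varepsilon\ \le\ \mathbb P(\mathcal L_n>x,\ E_L)\ \le\ \mathbb P(E_{L/2})\,\bar F_k(x)+\varepsilon,\qquad \varepsilon=C\Big(\frac{K^5}{L}\Big)^{1/11},$$
*where $C$ depends only on $|A|$ and $|U|$.*

*Consequently, for fixed $T_0$ and $U$, the statistic $\mathcal L_n$ converges in law to $\chi_k^2$ along every sequence of such sources and sample sizes for which $\min_{u,a}N_n(u,a)\to\infty$ in probability.*

**Remark 2.7.** Suppose that a node $w$ is split only when $2\Delta_n(w)$ exceeds the upper $\alpha$-quantile of $\chi^2_{(|A|-1)^2}$ and all the counts $N_n(bw,a)$ are at least $L$. If $w$ has a suffix in $T_0$, it is then split with probability at most $\alpha+\varepsilon$. This holds for all transition probabilities, all initial pasts and all sample sizes.

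Our last result concerns the far tail and does not require large counts.

**Theorem 2.8.** *Consider a scheme and a set $B\subset\mathcal S$ such that $Y_{t+1}$ is Bernoulli with parameter $p$ whenever $Z_t\in B$. Let $N$ be the number of times $t<n$ with $Z_t\in B$, and let $\hat p$ be the mean of the corresponding observations. Assume that almost surely at most $K\geq 1$ distinct states of $B$ are visited before time $n$. Then, for an absolute constant $C$ and all $\delta\ge2$,*
$$\mathbb P\big(N\ge1,\ N\,d(\hat p;p)\ge\delta\big)\ \le\ C\,\delta\,(\delta+\log K)\,e^{-\delta}.$$

**Remark 2.9.** The bound of [9, Appendix A] is $2e\lceil\delta\log n\rceil e^{-\delta}$. Any process on a finite alphabet becomes a scheme if its whole history is used as the state, and then $K\le n$. So the factor $\log n$ corresponds to the case of unlimited memory.

The critical value $\log\log K$ given by Theorem 2.8 is exact to first order. With $K=m^2$ states, a scheme can store the pair $(i,S_i)$ of a simple random walk for $i<m$, and stop when $S_i^2/2i\ge(1-\eta)\log\log K$. For fixed $\eta>0$ it stops with probability tending to one, since $\max_{i\le m}S_i^2/(2i\log\log m)\to1$ in probability [7]. By Pinsker's inequality, $Nd(\hat p;1/2)\ge S_N^2/2N$.

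**Remark 2.10.** If $w$ has a suffix in $T_0$, it is shown in [9, Section 3.2 and Appendix A] that
$$\Delta_n(w)\le\sum_{a,b\in A}N_n(bw)\,d\big(\hat p(a|bw);p(a|w)\big).$$
Apply Theorem 2.8 to each term, with the states constructed in Section 3.4. It follows that the algorithm Context with maximal depth $H$ and threshold $\delta\ge2|A|^2$ over-estimates $T_0$ with probability at most
$$C|A|^H\delta(\delta+\log K)\,e^{-\delta/|A|^2},\qquad K=1+H+\sum_{w\in T_0}|w|,$$
whatever the sample size.

## 3. Proofs

### 3.1. Proof of Theorem 2.2

In this proof, constants depend only on $r$. Note that $\operatorname{tr}\Sigma(s)\le1$, and hence $\Sigma(s)\preceq L\,\mathrm{Id}$.

*Step 1: a telescoping sum.* For a positive definite matrix $V\succeq I_t$ and for $z\in\mathbb R^r$, let
$$f_t(V,z)=\int F\big(V^{-1/2}(z+g),\ \ell(V)\big)\,N(0,V-I_t)(dg).$$
Then $\mathbb EF(W,\ell)=\mathbb Ef_n(V_n,M_n)$ and $\mathbb EF(G,\ell)=\mathbb Ef_0(V_n,0)$.

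If $V\succeq I_t+L\,\mathrm{Id}$, then $V\succeq I_{t+1}$. For such $V$ we may define the $\mathcal F_t$-measurable function
$$h_t(V,y)=f_{t+1}\big(V,M_t+\xi(Z_t,y)\big)-f_t(V,M_t).$$
It vanishes when $Z_t$ is not active, and
$$f_n(V_n,M_n)-f_0(V_n,0)=\sum_{t<n}h_t(V_n,Y_{t+1}). \tag{3.1}$$
With $\gamma\sim N(0,\Sigma(Z_t))$, the convolution property of Gaussian laws gives
$$h_t(V,y)=\mathbb E_\gamma\big[f_{t+1}(V,M_t+\xi(Z_t,y))-f_{t+1}(V,M_t+\gamma)\big]. \tag{3.2}$$
In particular $|h_t|\le CL^{-1/2}$.

Let $\bar h_t(V)$ be the average of $h_t(V,y)$ under the conditional law of $Y_{t+1}$, with $V$ held fixed. The vectors $\xi$ and $\gamma$ have the same first two moments. Taylor's formula therefore gives
$$|\bar h_t(V)|\le C\big(\mathbb E_\xi|V^{-1/2}\xi|^3+\mathbb E_\gamma|V^{-1/2}\gamma|^3\big)\le CL^{-1/2}\operatorname{tr}\big(V^{-1}\Sigma(Z_t)\big).$$
Since $\operatorname{tr}(V_n^{-1}I_n)\le r$, on every path we have
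$$\sum_{t<n}|\bar h_t(V_n)|\le CL^{-1/2}. \tag{3.3}$$

It remains to replace $h_t(V_n,Y_{t+1})$ by $\bar h_t(V_n)$. The difficulty is that $V_n$ depends on $Y_{t+1}$.

*Step 2: dependence on $V$.* Let $V$ move along a segment in the domain of $h_t$, with velocity $\dot V\succeq0$, and put $H=V^{-1/2}\dot VV^{-1/2}$. We claim that
$$|\dot h_t(V,y)|\le C\,\|V^{-1/2}\|\,\|H\|. \tag{3.4}$$

Write $S=V^{1/2}$ and $J=S^{-1}\dot S$. In an eigenbasis of $S$, with eigenvalues $s_i$, the identity $\dot V=\dot SS+S\dot S$ gives $J_{ij}=H_{ij}\,s_j/(s_i+s_j)$. Hence $\|J\|\le C\|H\|$. The derivative of $S^{-1}$ is $-JS^{-1}=-S^{-1}J^{\top}$. Also $|\dot\ell_i|=\dot V_{ii}/V_{ii}\le\|H\|$.

Let $X=S^{-1}(z+g)$ with $g\sim N(0,V-I_{t+1})$, and let $\phi$ be a coordinate of $\nabla_xF$. Differentiating in turn the factor $S^{-1}$, the covariance of $g$ and the argument $\ell$, we find that the derivative of $\mathbb E_g\phi(X,\ell)$ equals
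$$\mathbb E_g\Big[-JX\cdot\nabla_x\phi+\tfrac12\operatorname{tr}\big(H\nabla_x^2\phi\big)+\dot\ell\cdot\nabla_\ell\phi\Big].$$
Because $F\in\mathcal D$, this is bounded by $C\|H\|$, uniformly in $z$.

Now $\nabla_zf_{t+1}=S^{-1}\mathbb E_g\nabla_xF(X,\ell)$. Its derivative along the segment is thus bounded by $C\|S^{-1}\|\,\|H\|$. Inequality (3.4) follows from (3.2), since $\mathbb E_\gamma|\xi-\gamma|\le2$.

*Step 3: cases (a) and (b).* We use the notation of Appendix A. For an occupation vector $a$, let
$$V(a)=L\,\mathrm{Id}+\sum_sa_s\Sigma(s),$$
so that $V_n=V(m)$. We apply Lemma A.2 to $u_t(a,y)=h_t(V(a),y)$, with $B$ the set of active states.

If $r=1$, integrating (3.4) shows that the hypothesis of the lemma holds with $\Phi(a)=-CV(a)^{-1/2}$. By (A.1), this function has deletion constant $CL^{-1/2}$. Together with (3.1) and (3.3), this proves (a).

For general $r$ we have $\|H\|\le\operatorname{tr}H$, and $\operatorname{tr}H$ is the derivative of $\log\det V$. So the hypothesis holds with $\Phi(a)=CL^{-1/2}\log\det V(a)$. To bound its deletion constant, suppose that $\sum_jb_j\le a$, and let
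$$P_j=V(a)^{-1/2}\big(V(a)-V(a-b_j)\big)V(a)^{-1/2}.$$
Then $\sum_jP_j\preceq\mathrm{Id}$, and the eigenvalues of $P_j$ lie in $[0,\,n/(n+L)]$. On this interval, convexity gives $-\log(1-v)\le v\,(1+\log(1+n/L))$. Therefore
$$\sum_j\big[\log\det V(a)-\log\det V(a-b_j)\big]=-\sum_j\log\det(\mathrm{Id}-P_j)\le r\big(1+\log(1+n/L)\big).$$
This proves (b).

*Step 4: case (c).* Apply Lemma B.1 with $\eta=1/(5K^2\sqrt L)$. For each state $s$, define
$$D_s=\{0\}\cup\big[\log(1+\eta^2\Gamma_s),\ \log(1+\Gamma_s/\eta)\big],\qquad\chi_s(v)=\big(1-\operatorname{dist}(v,D_s)\big)^+,$$
and let $\chi(a)=\prod_s\chi_s(\log(1+a_s))$. A union bound gives $\mathbb P(\chi(m)\ne1)\le L^{-1/2}$. Since $|F|\le1$, multiplying the left side of (3.1) by $\chi(m)$ changes its expectation by at most $2L^{-1/2}$. Inequality (3.3) survives this multiplication.

We now apply Lemma A.2 to $u_t(a,y)=\chi(a)\,h_t(V(a),y)$. Regard $a_s$ as a real variable. Since $V(a)\succeq(1+a_s)\Sigma(s)$, increasing $a_s$ at unit speed gives $\|H\|\le1/(1+a_s)$. Let $D'_s=\{\chi_s>0\}$. By (3.4) and the bound on $|h_t|$, for almost every $a_s$,
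$$\Big|\frac{\partial u_t}{\partial a_s}\Big|\le\frac{CL^{-1/2}}{1+a_s}\,\mathbf 1\{\log(1+a_s)\in D_s'\}.$$
Changing one coordinate at a time, we see that the hypothesis of the lemma holds with
$$\Phi(a)=CL^{-1/2}\sum_s\operatorname{Leb}\big(D'_s\cap[0,\log(1+a_s)]\big).$$
Each $D'_s$ has measure at most $4+3\log(1/\eta)$. By (A.1), the deletion constant of $\Phi$ is at most $CL^{-1/2}K\log(eKL)$. This proves (c). ∎

### 3.2. Proof of Corollary 2.3

Choose a deterministic $\omega\to\infty$ so slowly that the relevant ratio, divided by $\omega$, still tends to infinity in probability. Let $L$ be $\omega$ times the denominator of that ratio. The corresponding bound in Theorem 2.2 tends to zero. Taking $F$ smooth, compactly supported in $x$ and independent of $\ell$, we see that $W$ converges in law to $N(0,\mathrm{Id})$. Since $L/\lambda_{\min}(I_n)\to0$ in probability, identity (2.1) gives the result. ∎

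### 3.3. Proof of Proposition 2.4

A *game* is a simple random walk started at $0$ and run until it reaches $\pm b$. The scheme plays games one after another. After a game ending at $+b$, it moves with probability $q=b^2/L$ to an absorbing inactive state. Otherwise it starts a new game. This uses $2b$ states. Let $\xi$ be the step of the walk.

Let $N$ be the total number of steps and $M$ their sum. Then $\mathbb EN<\infty$, so by dominated convergence it suffices to bound $\mathbb E[M/\sqrt{N+L}]$ from below.

By symmetry, the duration $\tau$ of a game is independent of its outcome. For $\lambda>0$ let
$$\theta=\mathbb Ee^{-\lambda\tau},\qquad\alpha=\mathbb Ee^{-\lambda N},\qquad\beta=\mathbb E\big[Me^{-\lambda N}\big].$$
Conditioning on the first game gives
$$\alpha=\theta\Big[\frac q2+\Big(1-\frac q2\Big)\alpha\Big],\qquad\beta=\theta\Big[\frac q2\,b\,(1-\alpha)+\Big(1-\frac q2\Big)\beta\Big].$$
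Hence
$$\alpha=\frac{\theta q/2}{1-\theta+\theta q/2},\qquad\beta=b\,\alpha(1-\alpha)\ge0 .$$

We have $\mathbb E\tau=b^2$, and $\mathbb P(\tau\ge b^2/2)\ge1/2$ by Kolmogorov's inequality. So for $1\le\lambda L\le2$ we get $\theta\ge e^{-2}$ and $cq\le1-\theta\le2q$. It follows that $\alpha(1-\alpha)\ge c$ for these values of $\lambda$. Therefore
$$\mathbb E\frac M{\sqrt{N+L}}=\frac1{\sqrt\pi}\int_0^\infty\lambda^{-1/2}e^{-\lambda L}\,\beta\,d\lambda\ \ge\ \frac{c\,b}{\sqrt L}.\qquad∎$$

### 3.4. Proof of Theorem 2.6

In this proof, constants depend only on $|A|$ and $|U|$. If some $p_j(a)$ is zero, all the events $E_L$ have probability zero and there is nothing to prove. We may also assume that $L\ge C'K^5$ for a large constant $C'$, since otherwise $\varepsilon\ge1$ for a suitable $C$.

*Step 1: the scheme.* Let $Z_t$ be the longest suffix of $X_{-\infty}^t$ that is a prefix of a word of $T_0\cup U$, and let $Y_t=X_t$. This is the string matching automaton of [1]; see also [17]. It has at most $K$ states, and $Z_{t+1}$ is a function of $(Z_t,X_{t+1})$. A word of $T_0\cup U$ is a suffix of $X_{-\infty}^t$ exactly when it is a suffix of $Z_t$. So $(Z_t,Y_t)$ is a scheme.

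For $u\in U_j$ let $\pi_u=\min_ap_j(a)$. Let $O_j$ be a linear isometry from the hyperplane orthogonal to $(\sqrt{p_j(a)})_a$ onto $\mathbb R^{|A|-1}$. We take $r=|U|(|A|-1)$, with one block of coordinates for each $u\in U$.

If the state $s$ has a suffix $u\in U_j$, let $\xi(s,y)$ vanish outside block $u$ and equal
$$\sqrt{\pi_u}\ O_j\Big(\frac{\mathbf 1\{y=a\}-p_j(a)}{\sqrt{p_j(a)}}\Big)_{a\in A}$$
in that block. For all other states let $\xi=0$. Then $|\xi|\le1$, and $I_n$ is block diagonal with blocks $\pi_uN_n(u)\,\mathrm{Id}$. Put $\mu=\lambda_{\min}(I_n)=\min_u\pi_uN_n(u)$.

*Step 2: counts and information.* Outside an event of probability at most $C/L$,
$$E_{2L}\subset\{\mu\ge1.5L\},\qquad\{\mu\ge1.2L\}\subset E_L\subset\{\mu\ge0.8L\},\qquad\{\mu\ge0.6L\}\subset E_{L/2}. \tag{3.5}$$

Indeed, the symbols following the successive occurrences of $u$, completed by independent draws if necessary, are i.i.d. with law $p_j$. We apply Chebyshev's inequality to binomial counts. Among the first $\lfloor0.8L/\pi_u\rfloor$ of these symbols, the least likely letter appears at least $L$ times with probability at most $C/L$. Among the first $\lceil1.2L/\pi_u\rceil$, any given letter appears fewer than $L$ times with probability at most $C/L$. This gives the two middle inclusions, and the other two follow in the same way.

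*Step 3: quadratic approximation.* Set
$$\rho=\log L,\qquad L_0=(KL)^{4/5},\qquad h=\rho^2\sqrt{L_0/L}=\rho^2\,(K^4/L)^{1/10}.$$
Then $h\le C(K^5/L)^{1/11}$. If $C'$ is large, we also have $h\le1$ and $L_0\le L/20$. Define $W$ and $\ell$ with the padding $L_0$. All coordinates of $\ell$ in block $u$ equal $\log(\pi_uN_n(u)+L_0)$. For any vector $\ell$, we write $\ell_u$ for the first coordinate of block $u$.

Let $\Pi(\ell)$ be the orthogonal projection of rank $k$ defined by
$$|\Pi(\ell)z|^2=|z|^2-\sum_j\Big|\sum_{u\in U_j}\sqrt{\omega_u}\,z_u\Big|^2,\qquad\omega_u=\frac{e^{\ell_u}}{\sum_{u'\in U_j}e^{\ell_{u'}}}\quad(u\in U_j).$$
Its entries are smooth functions of $\ell$ with bounded derivatives.

Let $W^0=I_n^{-1/2}M_n$, so that $|W^0_u|^2$ is Pearson's statistic for row $u$ against $p_j$. Work on the event
$$\Omega=\{\mu\ge0.6L,\ |W|\le\rho,\ |G|\le\rho\}.$$
By (2.1), $|W^0-W|\le C\rho\sqrt{L_0/L}$. Moreover $|\hat p(a|u)/p_j(a)-1|\le|W^0|/\sqrt\mu\le C\rho/\sqrt L$. Expand the divergences to second order in the identity
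$$\mathcal L_n=2\sum_j\sum_{u\in U_j}N_n(u)\Big[D\big(\hat p(\cdot|u);p_j\big)-D(\hat p_j;p_j)\Big].$$
This gives $\mathcal L_n=|\Pi^0W^0|^2+O(\rho^3/\sqrt L)$, where $\Pi^0$ is the projection above with weights $\omega_u$ proportional to $N_n(u)$ in each class. Since $\pi_u$ is constant on classes, $\|\Pi^0-\Pi(\ell)\|\le CL_0/L$. Hence, if $C'$ is large,
$$\Big|\sqrt{\mathcal L_n}-|\Pi(\ell)W|\Big|\le h\quad\text{on }\Omega. \tag{3.6}$$

*Step 4: smoothing.* Choose smooth functions with values in $[0,1]$ as follows.

- The function $\zeta$ equals $1$ on the unit ball of $\mathbb R^r$ and $0$ outside the ball of radius $2$.
- The function $\chi^+(\ell)$ equals $1$ if every $e^{\ell_u}\ge0.8L$, and $0$ if some $e^{\ell_u}\le0.7L$. The function $\chi^-$ is defined likewise with $1.5L$ and $1.4L$. Both have bounded derivatives.
- The function $\psi^+$ rises from $0$ to $1$ on $[\sqrt x-2h,\sqrt x-h]$; if $\sqrt x<3h$ we take $\psi^+\equiv1$. The function $\psi^-$ rises from $0$ to $1$ on $[\sqrt x+h,\sqrt x+2h]$. Their derivatives of order $i\le3$ are $O(h^{-i})$.

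Since $L_0\le L/20$,
$$\mathbf 1\{\mu\ge0.8L\}\le\chi^+(\ell)\le\mathbf 1\{\mu\ge0.6L\},\qquad\mathbf 1\{\mu\ge1.5L\}\le\chi^-(\ell)\le\mathbf 1\{\mu\ge1.2L\}.$$
Define
$$F^\pm(z,\ell)=\psi^\pm\big(|\Pi(\ell)z|\big)\,\zeta(z/\rho)\,\chi^\pm(\ell).$$
The functions $\psi^\pm$ are constant on $[0,h]$, so $F^\pm$ is smooth and $F^\pm/(C\rho h^{-3})\in\mathcal D$. Theorem 2.2(c) gives
$$\big|\mathbb EF^\pm(W,\ell)-\mathbb EF^\pm(G,\ell)\big|\le C\rho h^{-3}\,\frac{K^2\log L}{\sqrt{L_0}}\le Ch. \tag{3.7}$$
Applied to the function $\zeta(2z/\rho)$, the same theorem gives $\mathbb P(|W|>\rho)\le Ch$.

By (3.5) and (3.6), outside an event of probability at most $Ch$ we have
$$F^-(W,\ell)\le\mathbf 1\{\mathcal L_n>x,\ E_L\}\le F^+(W,\ell).$$
Finally, given $\ell$, the variable $|\Pi(\ell)G|$ has the chi distribution with $k$ degrees of freedom, whose density is bounded. Using (3.5) once more,
$$\mathbb EF^+(G,\ell)\le\bar F_k(x)\,\mathbb P(E_{L/2})+Ch,\qquad\mathbb EF^-(G,\ell)\ge\bar F_k(x)\,\mathbb P(E_{2L})-Ch .$$
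Together with (3.7), this proves the two inequalities.

For the last assertion, note that $\mathbb P(E_{2L})\to1$ for each fixed $L$, and then let $L\to\infty$. ∎

### 3.5. Proof of Theorem 2.8

As in [9], we slice the values of $N$ geometrically. The new point is to keep the probability of each slice under the tilted law, instead of bounding it by one.

We may assume that $0<p<1$. Put $\sigma^2=p(1-p)$. By symmetry it suffices to bound the probability of
$$E=\{N\ge1,\ \hat p>p,\ Nd(\hat p;p)\ge\delta\}.$$

*Step 1: tilting.* Let $p_\lambda=pe^\lambda/(1-p+pe^\lambda)$. Let $\mathbb P_\lambda$ be the scheme in which the observations made from $B$ have parameter $p_\lambda$, the rest of the kernel being unchanged. It is equivalent to $\mathbb P$ on $\mathcal F_n$, so it also visits at most $K$ states of $B$. For any function $g$,
$$\frac d{d\lambda}\mathbb E_\lambda g(N)=\mathbb E_\lambda\sum_{t<n}\mathbf 1\{Z_t\in B\}(Y_{t+1}-p_\lambda)\,g(N).$$
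Suppose that $g$ is as in (A.1). Apply Lemma A.2 under $\mathbb P_\lambda$ to these summands, for which $\bar u_t=0$. It bounds the derivative by $4\kappa K$ in absolute value.

For $\nu>0$ let $\varphi_\nu(v)=(2-|\log(v/\nu)|)^+$, with $\varphi_\nu(0)=0$. This is a difference of two functions as in (A.1) with $\kappa=2$. Hence
$$\mathbb E_\lambda\varphi_\nu(N)\le\mathbb E\varphi_\nu(N)+16K\lambda\qquad(\lambda\ge0). \tag{3.8}$$

*Step 2: very small counts.* Let $\nu_0=e^{-\delta}/\sigma^2$. The less likely outcome has probability at most $2\sigma^2$. So it appears among the first $\lfloor\nu_0\rfloor$ observations with probability at most $2e^{-\delta}$. If it does not appear and $N<\nu_0$, then $Nd(\hat p;p)\le4e^{-\delta}<\delta$. Thus $\mathbb P(E,\ N<\nu_0)\le2e^{-\delta}$.

*Step 3: slices.* Let $\nu_j=\nu_0(1+1/\delta)^j$ and $A_j=\{\nu_j\le N<\nu_{j+1}\}$. If $d(1;p)\le\delta/\nu_{j+1}$, then $E\cap A_j$ is empty and we omit the index $j$. Otherwise define $\lambda_j>0$ by $d(p_{\lambda_j};p)=\delta/\nu_{j+1}$.

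On $E\cap A_j$ we have $\hat p\ge p_{\lambda_j}$, and therefore
$$\frac{d\mathbb P_{\lambda_j}}{d\mathbb P}\ge e^{Nd(p_{\lambda_j};p)}\ge e^{\delta-1}.$$
It follows that
$$\mathbb P(E,\ N\ge\nu_0)\le e^{1-\delta}\sum_j\mathbb P_{\lambda_j}(A_j).$$

At most $C\delta(\delta+\log K)$ indices satisfy $\nu_j<4K^2\delta/\sigma^2$. We bound their terms by one.

For the other indices, $d(p_{\lambda_j};p)\le\sigma^2/4$. On the other hand,
$$d(p_\lambda;p)=\int_0^\lambda v\,p_v(1-p_v)\,dv\ge\sigma^2\int_0^\lambda ve^{-v}\,dv .$$
This gives first $\lambda_j\le1$, and then $\lambda_j^2\le6\delta/(\sigma^2\nu_j)$. Summing a geometric series over these indices, we get $\sum_jK\lambda_j\le C\delta$.

Finally, $\mathbf 1_{A_j}\le\varphi_{\nu_j}(N)$, and $\sum_j\varphi_{\nu_j}\le C\delta$ pointwise. By (3.8), these indices contribute at most $C\delta$ to the sum. ∎

## 4. Discussion

Mixing conditions usually enter the likelihood theory of Markov models in order to make the counts deterministic. Our results show that this step can be dropped. The counts may stay random, because a chain with few states cannot make their order of magnitude depend appreciably on the accumulated noise. To bias a statistic built on $N$ observations, a chain needs about $\sqrt N$ states, which is what it takes to follow a random walk for $N$ steps.

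For context trees, the chi-square calibration of the algorithm Context is therefore valid over the whole model, under a condition that can be read from the sample. Theorem 2.2 applies equally to score statistics in parametric Markov models and to experiments run by finite-state policies, provided the increments are bounded. None of this guarantees that a given context will be visited often. Bounds on under-estimation still need information about the source.

Several points remain open.

- We have not tried to optimize the exponent $1/11$ in Theorem 2.6, or the dependence of the constants on the dimension.
- In dimension $r\ge2$, our condition matches the lower bound up to a factor $\log^2 n$. The version free of $n$ asks for information of order $K^4\log^2K$, against the lower bound $K^2$.
- The deletion argument uses time homogeneity. A sampler with a free clock is a branching program, and the work of Braverman, Garg and Zamir [5] on the coin problem suggests that a different threshold should appear there.

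## Appendix A: Deleting an excursion

Fix a scheme and a horizon $n$. Let $\mathcal M$ be the set of vectors $a\in\mathbb N^{\mathcal S}$ with $\sum_sa_s\le n$, ordered coordinatewise. Let $m(t)\in\mathcal M$ count the visits of $Z_0,\dots,Z_{t-1}$ to each state, and put $m=m(n)$.

We say that a bounded nondecreasing function $\Phi$ on $\mathcal M$ has *deletion constant* $\kappa$ if
$$\sum_j\big[\Phi(a)-\Phi(a-b_j)\big]\le\kappa\qquad\text{whenever }a,b_j\in\mathcal M\text{ and }\sum_jb_j\le a.$$
Deletion constants add when functions are added.

Here is the basic example. Let $c_s\ge0$, and suppose that
$$\Phi(a)=g\Big(\sum_sc_sa_s\Big),\qquad0\le g(v)-g(v')\le\kappa\min\{1,\log(v/v')\}\quad\text{for }0\le v'< v. \tag{A.1}$$
Then $\Phi$ has deletion constant $2\kappa$, because $\min\{1,-\log(1-w)\}\le2w$ for $w\in[0,1]$.

**Lemma A.2.** *Let $B\subset\mathcal S$, and let $R$ be the expected number of distinct states of $B$ among $Z_0,\dots,Z_{n-1}$. For $t<n$, let $u_t(a,y)$ be a bounded $\mathcal F_t$-measurable random function, defined for $a\ge m(t)$, that vanishes when $Z_t\notin B$. Put*
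$$\bar u_t(a)=\int u_t(a,y)\,Q(Z_t,dy\times\mathcal S).$$
*Assume that, for some $\Phi$ with deletion constant $\kappa$,*
$$|u_t(a,y)-u_t(a',y)|\le\Phi(a)-\Phi(a')\qquad\text{whenever }m(t)\le a'\le a.$$
*Then*
$$\Big|\,\mathbb E\sum_{t<n}\big[u_t(m,Y_{t+1})-\bar u_t(m)\big]\Big|\le2\kappa R .$$

*Proof.* Fix $t<n$, and let $\tau=\inf\{i>t:Z_i=Z_t\}$. If $\tau<\infty$, let $Z'=(Z_{\tau+i})_{i\ge0}$. If $\tau=\infty$, let $Z'$ be a fresh copy of the chain started from $Z_t$. By the strong Markov property, given $\mathcal F_{t+1}$ the path $Z'$ has the law of the chain started from $Z_t$.

Let $m'$ be $m(t)$ plus the occupation vector of $Z'_0,\dots,Z'_{n-t-1}$. This is the occupation vector obtained by deleting the excursion that starts at time $t$ and running the remaining path up to the horizon. Given $\mathcal F_t$, the vector $m'$ is independent of $Y_{t+1}$. By time homogeneity it has the same conditional law as $m$. Consequently
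$$\mathbb E\,\bar u_t(m)=\mathbb E\,u_t(m',Y_{t+1}),\qquad\mathbb E[\Phi(m')\mid\mathcal F_t]=\mathbb E[\Phi(m)\mid\mathcal F_t].$$

Let $b_t$ be the occupation vector of $Z_t,\dots,Z_{\min(\tau,n)-1}$. The vector $m-b_t$ equals $m(t)$ plus the occupation vector of the first $(n-\tau)^+$ states of $Z'$. Hence
$$m(t)\le m-b_t\le m\qquad\text{and}\qquad m-b_t\le m'.$$
Comparing both $m$ and $m'$ with $m-b_t$, we get
$$|u_t(m,Y_{t+1})-u_t(m',Y_{t+1})|\le\mathbf 1\{Z_t\in B\}\big[\Phi(m)+\Phi(m')-2\Phi(m-b_t)\big].$$
Taking expectations,
$$\big|\mathbb E[u_t(m,Y_{t+1})-\bar u_t(m)]\big|\le2\,\mathbb E\Big[\mathbf 1\{Z_t\in B\}\big(\Phi(m)-\Phi(m-b_t)\big)\Big].$$

Now fix a state $s$. The excursions starting at the successive visits to $s$ are disjoint, so $\sum_{t<n:\,Z_t=s}b_t\le m$. These times therefore contribute at most $\kappa$ to $\sum_t[\Phi(m)-\Phi(m-b_t)]$, and they contribute nothing if $s$ is not visited. Summing over $s\in B$ completes the proof. ∎

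## Appendix B: The scale of occupation counts

The next lemma says that the number of visits to a state of a finite chain is, with high probability, either zero or of one deterministic order of magnitude. The proof uses standard renewal estimates.

**Lemma B.1.** *Assume that $|\mathcal S|\le K$. Let $\Gamma_s$ be the expected number of visits to $s$ before time $n$ for the chain started from $s$. For any initial law and any $0<\eta\le1/2$,*
$$\mathbb P\big(m_s\notin\{0\}\cup[\eta^2\Gamma_s,\ \Gamma_s/\eta]\big)\le5K\eta .$$

*Proof.* Let $\Gamma(i)$ be the expected number of visits to $s$ before time $i$, starting from $s$. From any initial law, the expected number of visits to $s$ during a time interval of length $i$ is at most $\Gamma(i)$. Therefore $\Gamma(n)\le\lceil n/i\rceil\,\Gamma(i)$. By Markov's inequality, we also have $\mathbb P(m_s>\Gamma_s/\eta)\le\eta$.

Let $T$ be the first hitting time of $s$. For $0\le i<t$, the Markov property at time $i$ gives
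$$\mathbb P(T=t)\le\sum_{s'}\mathbb P_{s'}(T=t-i).$$
Summing over $i$ yields $t\,\mathbb P(T=t)\le K$. There are fewer than $\eta n$ integers in $(n-\eta n,\,n)$, and each is at least $n/2$. Hence
$$\mathbb P(n-\eta n<T<n)\le2K\eta .$$

Finally, let $\nu$ be the number of visits to $s$ before time $i\ge1$, starting from $s$. The return times are i.i.d., so $\mathbb P(\nu>jb)\le\mathbb P(\nu>b)^j$ for integers $b\ge1$ and $j\ge0$. Thus
$$\Gamma(i)=\sum_{v\ge0}\mathbb P(\nu>v)\le\frac b{\mathbb P(\nu\le b)}.$$
It follows that $\mathbb P(\nu\le b)\le b/\Gamma(i)$ for every real $b>0$.

On the event $\{T\le n-\eta n\}$, apply this with $i=n-T\ge\eta n$. Since $\Gamma_s\le2\Gamma(i)/\eta$, the conditional probability that $m_s<\eta^2\Gamma_s$ is at most $2\eta$. On the event $\{T\ge n\}$ we have $m_s=0$. The three error terms add up to at most $(2K+3)\eta\le5K\eta$. ∎
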